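\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\lev}{\mf{l}}
\newcommand{\uu}{\mf{u}}
\newcommand{\ub}{\bar{\mf{u}}}
\newcommand{\Sh}{\overline{\mc{S}_{\mf{p}}}}
\newcommand{\vac}{|0\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\tA}{\widetilde{\mc{A}}}
\newcommand{\tF}{\widetilde{\mc{F}}}
\newcommand{\tH}{\widetilde{\mc{H}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
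\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pf}{Pf}

\title{Scalar generalized Verma modules and associated varieties\\ of simple affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arakawa, Futorny and K\v{r}i\v{z}ka determined the associated variety of the simple affine vertex algebra at the level attached to a parabolic subalgebra with commutative nilradical. We give a short proof of their theorem which uses neither Drinfeld--Sokolov reduction nor induction on the rank. The answer is read off from one generalized Verma module of the finite-dimensional Lie algebra and one Virasoro central charge.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The \emph{associated variety} $X_{\mc{V}}$ of a vertex algebra $\mc{V}$ is the maximal spectrum of the Poisson algebra $\mc{V}/C_2(\mc{V})$ \cite{Ara12}. For the simple affine vertex algebra $\mc{V}_k(\g)$ of a simple Lie algebra $\g$, it is a closed cone in $\g\simeq\g^*$ stable under the adjoint group $G$. At an admissible level this cone is the closure of a nilpotent orbit \cite{Ara15}. Arakawa and Moreau found non-admissible levels where it is again an orbit closure, and others where it is the closure of a \emph{Dixmier sheet} \cite{AM17,AM18a,AM18b}. Arakawa, Futorny and K\v{r}i\v{z}ka \cite{AFK} placed many of these examples, together with new ones, in a single family. Our purpose is to give a more elementary proof of their result.
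\smallskip

Let $(\cdot\,,\cdot)$ be the invariant form on $\g$ for which long roots have square length $2$. A parabolic subalgebra with commutative nilradical has the form $\mf{p}=\lev\oplus\ub$, where
\[
 \g=\ub\oplus\lev\oplus\uu
\]
is the decomposition into the eigenspaces of some $\ad\xi$ with eigenvalues $-1,0,1$. The closure of its Dixmier sheet is $\Sh=G.(\C\xi+\ub)$. As in \cite{AFK}, we exclude $\g=\mf{sl}_2$ and assume that the level $k$ satisfies
\begin{equation}\label{eq:level}
 k(b,b')+\tr_{\uu}(\ad b\,\ad b')=0\qquad\text{for all } b,b'\in[\lev,\lev]. \tag{$*$}
\end{equation}
If $[\lev,\lev]$ is simple, this has a unique solution. Otherwise $[\lev,\lev]=\mf{sl}_p\oplus\mf{sl}_q\subset\mf{sl}_{p+q}$, and the condition reads $k=-p=-q$. Table~\ref{tab} lists the resulting triples $(\g,\mf{p},k)$ up to isomorphism. Under \eqref{eq:level}, the parabolic Wakimoto construction gives a homomorphism $w$ from the universal affine vertex algebra $\mc{V}^k(\g)$ to a $\beta\gamma$-system tensored with one free boson. We write $\mc{N}$ for its image.

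\begin{maintheorem}[Theorem \ref{thm:sheet}]\label{A}
For every triple in Table~\ref{tab} we have $X_{\mc{N}}=\Sh$.
\end{maintheorem}

\begin{maintheorem}[Theorem \ref{thm:main}]\label{B}
The associated variety of $\mc{V}_k(\g)$ is the one in the last column of Table~\ref{tab}. Whenever it equals $\Sh$, we have $\mc{V}_k(\g)\simeq\mc{N}$.
\end{maintheorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
type & $\g$ & $[\lev,\lev]$ & $k$ & $r$ & $a$ & $X_{\mc{V}_k(\g)}$\\
\hline
I & $\mf{sl}_{n+1}$, $n\ge2$ & $\mf{sl}_n$ & $-1$ & $1$ & $2$ & $\Sh$\\
  & $\mf{so}_{4r+2}$, $r\ge2$ & $\mf{sl}_{2r+1}$ & $1-2r$ & $r$ & $4$ & $\Sh$\\
  & $\mf{e}_6$ & $\mf{so}_{10}$ & $-4$ & $2$ & $6$ & $\Sh$\\
\hline
II & $\mf{sp}_{2r}$, $r\ge2$ & $\mf{sl}_r$ & $-\frac r2-1$ & $r$ & $1$ & $\Sh$\\
  & $\mf{sl}_{2r}$, $r\ge2$ & $\mf{sl}_r\oplus\mf{sl}_r$ & $-r$ & $r$ & $2$ & $\Sh$\\
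\hline
III & $\mf{so}_{4r}$, $r\ge2$ & $\mf{sl}_{2r}$ & $2-2r$ & $r$ & $4$ & $\overline{\mc{O}_{[2^{2r-2},1^4]}}$\\
  & $\mf{so}_{2n}$, $n\ge4$ & $\mf{so}_{2n-2}$ & $-2$ & $2$ & $2n-4$ & $\overline{\mc{O}_{\rm min}}$\\
  & $\mf{e}_7$ & $\mf{e}_6$ & $-6$ & $3$ & $8$ & $\overline{\mc{O}_{2A_1}}$\\
\hline
IV & $\mf{so}_{2n+1}$, $n\ge3$ & $\mf{so}_{2n-1}$ & $-2$ & $2$ & $2n-3$ & $\overline{\mc{O}_{[3,1^{2n-2}]}}$\\
\hline
\end{tabular}
\caption{Levels and associated varieties. The integers $r$ and $a$ are explained in Section~\ref{sec:orbits}.}
\label{tab}
\end{table}

Main Theorem~\ref{B} is the full statement of \cite[Main Theorem B]{AFK}, which the body of that paper singles out as its main theorem. The equality $X_{\mc{N}}=\Sh$ is stated in \cite[Main Theorem A]{AFK} for non-commutative nilradicals as well. That extension is neither used nor reproved here; see the remark in Section~\ref{sec:sheet}. Nor do we need the fact that these levels are collapsing \cite{AKMPP,AFK}.

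The proof in \cite{AFK} computes the minimal Drinfeld--Sokolov reduction of the free field algebra by a spectral sequence. It then applies the exactness, irreducibility and Slodowy slice theorems for this reduction, matches Hasse diagrams of nilpotent orbits, and inducts on the rank. We replace these steps by three observations.
\begin{enumerate}[label=\arabic*),itemsep=0pt,topsep=3pt]
\item One Wick contraction lifts every equation of $\Sh$ lying in $\lev\cdot S(\uu)$ to $\ker w$. These equations and their conjugates cut out $\Sh$.
\item The subspace $S(\uu t^{-1})\vac$ of $\mc{V}^k(\g)$ is a scalar generalized Verma module for a copy of $\g$. Its maximal submodule is known classically and determines $X_{\mc{V}_k(\g)}\cap\ub$.
\item A singular vector of $\mc{N}$ outside this subspace does not exist in type I. In the other types it has to come from a Virasoro singular vector of central charge $1-3(a-2)^2/a$.
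\end{enumerate}

These observations have precedents. Sheets were cut out by symbols of quadratic singular vectors in \cite{AM17}. Singular vectors in $S(\uu t^{-1})\vac$ given by powers of determinants and of quadrics appear in \cite{Ada03,Per13}. Locating singular vectors of Wakimoto modules by first taking $\uu[t]$-invariants is a standard device \cite{Fre07}. Proposition~\ref{prop:vir} is a higher rank version of the inverse Hamiltonian reduction for $\mf{sl}_2$ of Semikhatov and Adamovi\'c \cite{Sem94,Ada19}. The method of obtaining such embeddings by localizing a Wakimoto realization and shifting the free boson is used in \cite{Feh23}.

Two recent papers overlap with Main Theorem~\ref{B}. Adamovi\'c, Dai and Sun \cite{ADS} classify the quasi-lisse levels, using Drinfeld--Sokolov reduction among other tools. They also show that $\xi\in X_{\mc{V}_k(\g)}$ if and only if the Wakimoto image is simple, which gives the last assertion of the theorem. Jin \cite{Jin} determines $X_{\mc{V}_k(\mf{sl}_n)}$ at all levels from generators of the maximal ideal and rational Cherednik algebras. We use neither paper.

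Throughout, the ground field is $\C$ and $(\g,\mf{p},k)$ is a triple from Table~\ref{tab}.

\section{Parabolic subalgebras with commutative nilradical}

This section collects the classical finite-dimensional facts on which the proof rests.

\subsection{Orbits and the Dixmier sheet}\label{sec:orbits}

Put $\lev'=[\lev,\lev]$, so that $\lev=\C\xi\oplus\lev'$. Let $\chi$ be the character of $\lev$ with $\chi(\xi)=1$, and let $L\subset G$ be the connected subgroup with Lie algebra $\lev$. We choose positive roots so that $\xi$ is dominant, and we call an eigenvalue of $\xi$ a \emph{charge}. The invariant form identifies $S(\g)$ with $\C[\g]$ and $S(\uu)$ with $\C[\ub]$.

The pair $(\g,\lev)$ is the complexification of an irreducible Hermitian symmetric pair, with rank $r$ and root multiplicity $a$. Types II--IV are those of tube type. We use the following facts, see \cite{RRS92,SK77,Sch69,FK90}.
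\begin{enumerate}[label=(P\arabic*),itemsep=0pt,topsep=3pt]
\item The irreducible $L$-module $\ub$ consists of $r+1$ orbits $\Omega_0,\dots,\Omega_r$, and $\overline{\Omega_j}=\Omega_0\cup\dots\cup\Omega_j$. The orbit $\Omega_j$ contains a sum of root vectors for $j$ orthogonal long roots. The nilpotent orbits $\mc{O}_j=G.\Omega_j$ are pairwise distinct.
\item In type I we have $[\lev',y]=\ub$ for general $y\in\ub$. In types II--IV the open orbit $\Omega=\Omega_r$ is $\{D\ne0\}$ for an $\lev'$-invariant polynomial $D\in S^r(\uu)$.
\item The $L$-module $S(\uu)$ is a direct sum of pairwise non-isomorphic irreducible modules $P_{\mathbf m}$, indexed by sequences of integers $m_1\ge\dots\ge m_r\ge0$. In types II--IV we have $DP_{\mathbf m}=P_{\mathbf m+(1,\dots,1)}$.
\end{enumerate}
By (P1), the orbit named in Table~\ref{tab} is $\mc{O}_{r-1}$ in type III and $\mc{O}_r$ in type IV. Inspection of the table gives $k+h^\vee\neq0$ in all cases and $k=-1-\frac a2(r-1)$ in type I. In types II--IV it gives
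\begin{equation}\label{eq:numbers}
 k=-2-\tfrac a2(r-2),\qquad k+h^\vee=\tfrac{ar}2,\qquad(\xi,\xi)=\tfrac r2,\qquad\dim\uu=r+\tfrac a2r(r-1).
\end{equation}

\begin{lemma}\label{lem:cones}
The variety $\Sh$ is the closure of $G.\C^\times\xi$. Its non-empty closed $G$-stable subcones are $\Sh$ and the sets $\overline{\mc{O}_j}=\mc{O}_0\cup\dots\cup\mc{O}_j$ for $0\le j\le r$.
\end{lemma}

\begin{proof}
For $c\ne0$ and $y\in\ub$ we have $c\xi+y=e^{\ad(y/c)}(c\xi)$. Hence $G.\C^\times\xi$ is dense in $\Sh$, with complement $G.\ub=\mc{O}_0\cup\dots\cup\mc{O}_r$. A closed $G$-stable subcone which meets $G.\C^\times\xi$ is therefore all of $\Sh$. The remaining ones are described by (P1).
\end{proof}

\subsection{Scalar generalized Verma modules}

For $\lambda\in\C$, let $\mf{p}$ act on $\C_\lambda$ by the character $\lambda(\xi,\cdot)$. We set $M(\lambda)=U(\g)\otimes_{U(\mf{p})}\C_\lambda$ and identify this module with $S(\uu)$. The known formula for its contravariant form gives the following.

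\begin{theorem}[{\cite{Wal79}, \cite[Theorem 3.8 and \S5]{FK90}}]\label{thm:wallach}
The maximal proper submodule of $M(\lambda)$ is the sum of those $P_{\mathbf m}$ for which
\[
 \prod_{i=1}^r\prod_{j=0}^{m_i-1}\bigl(\lambda-\tfrac a2(i-1)+j\bigr)=0 .
\]
\end{theorem}

\begin{corollary}\label{cor:wallach}
The maximal proper submodule of $M(-k)$ is $D^{a/2-1}S(\uu)$ in type III, and it is zero in the other types.
\end{corollary}

\begin{proof}
A factor vanishes when $j=k+\frac a2(i-1)$. This number is negative in type I, and also for $i<r$ in types II--IV. For $i=r$ in types II--IV it equals $\frac a2-2$, which is a non-negative integer exactly in type III. In that case the product vanishes if and only if $m_r\ge\frac a2-1$.
\end{proof}

\section{Vertex algebras and free fields}

Here we fix notation for vertex algebras and derive three elementary properties of the homomorphism~$w$.

\subsection{Affine and Virasoro vertex algebras}

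The modes of a vector $v$ in a vertex algebra $\mc{V}$ are written $v_{(n)}$, and $\partial$ is the translation operator. The image $\sigma(v)$ of $v$ in $R_{\mc{V}}=\mc{V}/C_2(\mc{V})$ is called its \emph{symbol}.

We regard $\g$ as the weight one subspace of $\mc{V}^k(\g)$, so that $x\otimes t^n$ acts as $x_{(n)}$. We also identify $S(\uu)$ with $S(\uu t^{-1})\vac$. Since $k\ne-h^\vee$, there is a Sugawara vector $\omega$. Hence all ideals are graded, and there is a unique maximal ideal $\mc{I}$, with quotient $\mc{V}_k(\g)$. We have $R_{\mc{V}^k(\g)}=S(\g)$. For a proper ideal $\mc{J}$, the associated variety of $\mc{V}^k(\g)/\mc{J}$ is the zero set of $\sigma(\mc{J})$, which is a non-empty closed $G$-stable cone in $\g$.

We need the following fact about the universal Virasoro vertex algebra $\mathrm{Vir}^c$.

\begin{theorem}[\cite{FF84,Wan93}]\label{thm:virasoro}
The vertex algebra $\mathrm{Vir}^c$ is simple unless $c=1-6(p-q)^2/pq$ with coprime integers $p,q\ge2$. For such $c$, its maximal ideal contains a vector whose symbol is a power of the symbol of the conformal vector.
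\end{theorem}

\subsection{The parabolic Wakimoto homomorphism}

Let $\{e_i\}$ be a basis of $\uu$. Let $\mc{F}$ be the free field vertex algebra with generators $\beta_i,\gamma_i,h$ of conformal weights $1,0,1$, whose non-trivial operator products are
\[
 \gamma_i(z)\beta_j(z')\sim\frac{\delta_{ij}}{z-z'},\qquad h(z)h(z')\sim\frac{\nu}{(z-z')^2},\qquad\nu=(k+h^\vee)(\xi,\xi)\ne0 .
\]
We extend $e_i\mapsto\beta_i$ to a linear map $e\mapsto\beta_e$. As a vector space, $\mc{F}$ is the polynomial ring in the generators and their derivatives. Let $\mc{A}$ be the vertex subalgebra generated by the $\beta_i$, and $\mc{H}$ the one generated by $h$.

Condition \eqref{eq:level} says that the currents of $\lev'$ in the target of the parabolic Wakimoto homomorphism \cite[Theorem 6.3.1]{Fre07} have level zero. Setting them equal to zero gives the graded homomorphism $w\colon\mc{V}^k(\g)\to\mc{F}$. It satisfies
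\begin{equation}\label{eq:w}
 w(e)=\beta_e\quad(e\in\uu),\qquad w(b)=\sum_i\no{\gamma_i\beta_{[b,e_i]}}+\chi(b)h\quad(b\in\lev).
\end{equation}
No formula for $w$ on $\ub$ will be needed. The generators $\beta_i,\gamma_i,h$ have charges $1,-1,0$, and $w$ identifies $S(\uu)$ with $\C[\beta]\subset\mc{A}$.

The Lie algebra $\uu[t]$ acts on $\mc{F}$ by the partial derivatives in the variables $\partial^n\gamma_i$, up to non-zero constants. Therefore
\begin{equation}\label{eq:uinv}
 \mc{F}^{\uu[t]}=\mc{A}\otimes\mc{H}.
\end{equation}
In particular, \eqref{eq:w} determines $w$, so that it is the homomorphism considered in \cite{AFK}. Indeed, two candidates for $w(f)$ with $f\in\ub$ differ by a vector of charge $-1$ in $\mc{A}\otimes\mc{H}$, and such a vector is zero.

We view $\mc{A}$ as the ring of polynomial functions of an arc $y(t)\in\ub[[t]]$, where $\partial^n\beta_e$ is the function $(e,y^{(n)}(0))$. For $b\in\lev$ and $n\ge0$, formula \eqref{eq:w} shows that $bt^n$ acts on $\mc{A}\otimes\mc{H}$ as the sum of $\chi(b)h_{(n)}$ and the derivation of $\mc{A}$ induced by the action of $bt^n$ on arcs.

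\begin{lemma}\label{lem:arcs}
Let $\mf{a}\subset\lev$ be a subalgebra with $[\mf{a},y]=\ub$ for general $y\in\ub$. Then an element of the fraction field of $\mc{A}$ which is killed by $t\mf{a}[t]$ depends only on $y(0)$.
\end{lemma}

\begin{proof}
If $[\mf{a},y(0)]=\ub$, then solving order by order in $t$ gives $[t\mf{a}[[t]],y(t)]=t\ub[[t]]$. So the partial derivatives with respect to all higher coefficients of $y(t)$ vanish at a general arc.
\end{proof}

Let $\bar w\colon S(\g)\to R_{\mc{F}}=\C[\beta,\gamma,h]$ be the Poisson homomorphism induced by $w$.

\begin{lemma}\label{lem:symbol}
The kernel of $\bar w$ is the ideal of $\Sh$. In particular, $\Sh\subset X_{\mc{N}}$.
\end{lemma}

\begin{proof}
The map $\bar w$ is the pull-back along a morphism $\mu$ to $\g$. On the subspace $\gamma=0$ we have $\bar w(e)=\beta_e$ and $\bar w(b)=\chi(b)h$. There we also have $\bar w(f)=0$ for $f\in\ub$, because $\bar w(f)$ has charge $-1$. So $\mu$ maps this subspace onto $\C\xi+\ub$. As $\bar w$ is Poisson, $\mu$ intertwines translations in $\gamma$ with the action of $e^{\ad\uu}$. Its image is thus $e^{\ad\uu}(\C\xi+\ub)$, which is dense in $\Sh$. Finally, $\sigma(\ker w)\subset\ker\bar w$.
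\end{proof}

\begin{lemma}\label{lem:sugawara}
The vector $w(\omega)$ equals the conformal vector
$\omega_{\mc{F}}=-\sum_i\no{\beta_i\partial\gamma_i}+\frac1{2\nu}\bigl(\no{hh}-(\dim\uu)\,\partial h\bigr)$ of $\mc{F}$.
\end{lemma}

\begin{proof}
The Virasoro modes $L_n$ of $\omega_{\mc{F}}$ satisfy $L_1\no{\gamma_i\beta_j}=-\delta_{ij}$ and $L_1h=\dim\uu$. Since $\tr_\uu\ad b=\chi(b)\dim\uu$, the vectors \eqref{eq:w} are primary of weight one for $\omega_{\mc{F}}$. They are also primary of weight one for $w(\omega)$, so they commute with $\eta=w(\omega)-\omega_{\mc{F}}$. As $\eta$ has charge zero, \eqref{eq:uinv} gives $\eta\in\mc{H}$. Then $h_{(n)}\eta=w(\xi)_{(n)}\eta=0$ for $n>0$, so $\eta$ is a multiple of $\vac$. It has weight two, hence $\eta=0$.
\end{proof}

\section{Computation of the associated varieties}

We establish the three observations from the Introduction in turn, and then combine them.

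\subsection{Equations of the Dixmier sheet}\label{sec:sheet}

\begin{lemma}\label{lem:lift}
Let $\phi\in S^d(\g)$ vanish on $\Sh$. If $\phi$ has charge $d-1$, or if $d=2$, then $\phi$ vanishes on $X_{\mc{N}}$.
\end{lemma}

\begin{proof}
If $\phi$ has charge $d-1$, then $\phi=\sum_jb_jp_j$ with $b_j\in\lev$ and $p_j\in S^{d-1}(\uu)$. Regard $\C[\beta,\gamma,h]$ as a subspace of $\mc{F}$. For $b\in\lev$ and $p\in S(\uu)$, formula \eqref{eq:w} gives
\[
 w(b)_{(-1)}p=\bar w(bp)+\sum_i\frac{\partial p}{\partial\beta_i}\,\partial\beta_{[b,e_i]} .
\]
Hence $w$ sends the vector
\[
 \sum_j(b_j)_{(-1)}p_j-\sum_{i,j}[b_j,e_i]_{(-2)}\frac{\partial p_j}{\partial e_i}
\]
to $\bar w(\phi)$, which is zero by Lemma~\ref{lem:symbol}. This vector has symbol $\phi$, so $\phi\in\sigma(\ker w)$.

The quadratic forms vanishing on $\Sh$ form a $G$-module, so for $d=2$ we may assume that $\phi$ is a highest weight vector. It is not invariant, because $(\xi,\xi)\ne0$. Its weight is therefore dominant and non-zero, and its charge is $1$ or $2$. Charge $2$ is impossible, since no non-zero element of $S^2(\uu)$ vanishes on $\ub$. Thus the first case applies.
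\end{proof}

\begin{theorem}\label{thm:sheet}
We have $X_{\mc{N}}=\Sh$.
\end{theorem}

\begin{proof}
Let $x\in X_{\mc{N}}$. By Lemma~\ref{lem:symbol} it suffices to show that $x\in\Sh$. The element $x$ satisfies the equations of Lemma~\ref{lem:lift} and all their $G$-conjugates. For classical $\g$ we regard it as a matrix in the defining representation.
\smallskip

\noindent i) Let $\g=\mf{so}_m$ and $\lev'=\mf{so}_{m-2}$. As $\xi$ has rank two, the Pl\"ucker quadrics on $\g\simeq\Lambda^2\C^m$ vanish on $\Sh$, and hence at $x$. They define an irreducible cone of dimension $2m-3=2\dim\uu+1=\dim\Sh$. This cone is therefore $\Sh$.
\smallskip

\noindent ii) Let $\g=\mf{sl}_{n+1}$ and $\lev'=\mf{sl}_n$, with $\uu$ in the first row. Then $\Sh$ consists of the traceless matrices which differ from a scalar by a matrix of rank at most one. These satisfy
\[
 v\wedge xv\wedge x^2v=0,\qquad v\wedge xv\wedge v'\wedge xv'=0\qquad(v,v'\in\C^{n+1}).
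\]
The second equation is quadratic in $x$. When $v$ is the first basis vector, the first equation consists of the cubics $x_{i1}(x^2)_{j1}-x_{j1}(x^2)_{i1}$ with $i,j>1$, which have charge $2$. So our $x$ satisfies both equations for all $v,v'$. Its invariant factors therefore have degree at most two, and at most one has degree two. Hence $x-\lambda$ has rank at most one for some $\lambda\in\C$.
\smallskip

\noindent iii) In the remaining classical cases $\g$ is $\mf{sl}_{2n}$, $\mf{sp}_{2n}$ or $\mf{so}_{2n}$, and $\xi^2=\frac14$. Having a scalar square is a system of quadratic equations, so $x^2=\lambda^2$ for some $\lambda\in\C$. There is an $n$-dimensional subspace $W$, Lagrangian in the last two cases, with
\[
 \im(x+\lambda)\subset W\subset\ker(x-\lambda).
\]
For $\lambda\ne0$ it is the eigenspace, and for $\lambda=0$ it is obtained by enlarging $\im x$ inside $\ker x$. The matrix $x$ acts by $\lambda$ on $W$ and by $-\lambda$ on $\C^{2n}/W$. Hence $x\in\Sh$ as soon as $W$ is conjugate to $W_0=\ker(\xi+\frac12)$. This settles $\mf{sl}_{2n}$ and $\mf{sp}_{2n}$.

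For $\mf{so}_{2n}$ there are two families of Lagrangians, and we call that of $W_0$ the first. If $\lambda=0$ and $x$ has rank less than $n$, we can choose $W$ in the first family. We may also replace $\lambda$ by $-\lambda$. It remains to exclude the case where $\ker(x-\lambda)$ and $\ker(x+\lambda)$ are both Lagrangians of the second family. Then $n$ is even, because either these Lagrangians are complementary or $x$ has rank $n$.

For $W'$ in the second family, let $\Pf_{W'}(x)$ be the Pfaffian of the skew form $\langle x\,\cdot\,,\cdot\rangle$ on $W'$. An element of $\Sh$ acts as a scalar on a Lagrangian of the first family, and this Lagrangian meets $W'$ in odd dimension. So $\Pf_{W'}$ vanishes on $\Sh$. If $W'$ is $\xi$-stable and $\dim(W'\cap W_0)=1$, then $\Pf_{W'}$ has degree $\frac n2$ and charge $\frac n2-1$. Hence $\Pf_{W'}(x)=0$ for all $W'$ in the second family. Each such $W'$ thus contains a vector $v\ne0$ with $xv\in W'$, and the span of $v$ and $xv$ contains an eigenvector of $x$. This is a contradiction, since a general $W'$ is transversal to both $\ker(x\pm\lambda)$.
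\smallskip

\noindent iv) Let $\g=\mf{e}_6$ or $\mf{e}_7$. For $e,e'\in\uu$, the cubic $((\ad x)^3e,e')$ has charge $2$. It vanishes on $G.\C^\times\xi$, because there $(\ad x)^3$ is a multiple of $\ad x$, and $[e,e']=0$. The kernel of the bracket $\Lambda^2\g\to\g$ is an irreducible module, of dimension $2925$ or $8645$, so it is generated by $\Lambda^2\uu$. For $x\in X_{\mc{N}}$, the skew form $((\ad x)^3\,\cdot\,,\cdot)$ therefore factors through the bracket. This means that $(\ad x)^3=\ad z$ for some $z\in\g$.

Pairing with $\ad\g$ shows that $z$ is proportional to the gradient of $\tr(\ad x)^4$. Every quartic invariant of $\g$ is a multiple of $(x,x)^2$, so $(\ad x)^3=\lambda^2\ad x$ for some $\lambda\in\C$. If $\lambda\ne0$ and $x\neq0$, then $x/\lambda$ is conjugate to a minuscule coweight, and hence to $\pm\xi$. Otherwise $(\ad x)^3=0$. The weighted Dynkin diagrams in \cite[\S8.4]{CM93} show that the orbits with this property are $0$, $A_1$, $2A_1$ and, in $\mf{e}_7$, also $(3A_1)''$. These are $\mc{O}_0,\dots,\mc{O}_r$.
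\end{proof}

\begin{remark}
In \cite{AFK} the inclusion $X_{\mc{N}}\subset\Sh$ is deduced by comparing two filtrations on $\mc{N}$. We lift equations instead, because the image of the symbol map does not in general bound the associated variety of a subalgebra. For example, consider the subalgebra of the commutative vertex algebra $\C[y,y',\dots]$ generated by $p=y''-2y^3$ and $q=(y')^2-y^4-2py$. Their symbols $(-2y^3,3y^4)$ parametrize a closed curve. But $q'=-2p'y$, so the equations $p=p_0$, $q=q_0$ have a formal solution $y(t)$ for all constants $p_0,q_0$. The associated variety of the subalgebra is therefore $\C^2$.
\end{remark}

\subsection{Intersection with the nilradical}

We define the \emph{depth} of a vector to be its conformal weight minus its charge. This gives non-negative gradings of $\mc{V}^k(\g)$ and of $\mc{F}$. The depth zero part of $\mc{V}^k(\g)$ is $S(\uu)$.

\begin{proposition}\label{prop:nilradical}
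In type III we have $X_{\mc{V}_k(\g)}\cap\ub=\overline{\Omega_{r-1}}$. In the other types we have $\mc{I}\cap S(\uu)=0$ and $\ub\subset X_{\mc{V}_k(\g)}$.
\end{proposition}

\begin{proof}
The currents preserving the depth are $e_{(-1)}$, $b_{(0)}$ and $f_{(1)}$, where $e\in\uu$, $b\in\lev$ and $f\in\ub$. Since $[e_{(-1)},f_{(1)}]=[e,f]_{(0)}-k(\xi,[e,f])$, the assignment
\[
 e\mapsto e_{(-1)},\qquad b\mapsto b_{(0)}-k(\xi,b),\qquad f\mapsto f_{(1)}
\]
is a representation of $\g$. It turns $S(\uu)$ into $M(-k)$. Let $K$ be the maximal proper submodule. As $\mc{I}\cap S(\uu)$ is a proper submodule, it lies in $K$. Conversely, the currents lowering the depth kill $K$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $K$ then has depth zero part $K$, so it is proper. Hence $\mc{I}\cap S(\uu)=K$.

The symbol of a vector of positive depth lies in $\mf{p}S(\g)$, and so it vanishes on $\ub$. Therefore $X_{\mc{V}_k(\g)}\cap\ub$ is the zero set of $K$. Now apply Corollary~\ref{cor:wallach}.
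\end{proof}

\subsection{The Virasoro factor in tube type}

In this subsection we assume that the type is II, III or IV. Regarding the $\beta_i$ as coordinates, we localize the $\beta\gamma$-system to $\Omega$ as in \cite[\S3]{MSV99}. This gives a vertex algebra $\tF=\mc{F}[D^{-1}]$ containing $\mc{F}$, with $R_{\tF}=R_{\mc{F}}[D^{-1}]$. It has the same conformal vector, and the depth remains non-negative. We put $\tA=\mc{A}[D^{-1}]$ and
\[
 \tilde h=h-\frac\nu r\,\frac{\partial D}{D}.
\]
The vector $\tilde h$ generates a Heisenberg vertex algebra $\tH$ of level $\nu$ which commutes with $\tA$. As in \eqref{eq:uinv}, we have $\tF^{\uu[t]}=\tA\otimes\mc{H}=\tA\otimes\tH$. Let $\mc{C}$ be the commutant of $\tH$ in $\tF$.

\begin{lemma}\label{lem:split}
We have $\tF=\mc{C}\otimes\tH$ and $w(\uu\oplus\lev)\subset\mc{C}$. Moreover,
\begin{equation}\label{eq:Cinv}
 \mc{C}^{\uu[t]}=\tA,\qquad\mc{C}^{\uu[t]+t\lev[t]}=\C[\Omega].
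\end{equation}
There is a conformal vector $\tau$ of $\tH$, of central charge $1-3(a-2)^2/a$, such that $w(\omega)-\tau\in\mc{C}$.
\end{lemma}

\begin{proof}
The zero mode of $\tilde h$ vanishes, because the form $dD/D$ is closed. Its positive modes lower the depth. The standard decomposition of Heisenberg modules \cite[Theorem 1.7.3]{FLM88} thus gives $\tF=\mc{C}\otimes\tH$.

For $b\in\lev$ and $n\geq0$, the derivation $bt^n$ sends $D(y(t))$ to $r\chi(b)t^nD(y(t))$. So it sends $\partial D/D$ to $r\chi(b)\delta_{n,1}$. Since $w(b)_{(n)}h=\nu\chi(b)\delta_{n,1}$, we get $w(\lev)\subset\mc{C}$. Also $w(\uu)\subset\tA\subset\mc{C}$. The first equality in \eqref{eq:Cinv} follows from $\tF^{\uu[t]}=\tA\otimes\tH$, and the second from Lemma~\ref{lem:arcs} with $\mf{a}=\lev$.

For $n>0$, the operator $L_n$ acts on $\tA$ as a derivation killing the $\beta_i$, and $L_1\partial\beta_i=2\beta_i$. Hence $L_1(\partial D/D)=2r$, and $L_1\tilde h$ is the scalar $\varepsilon=\dim\uu-2\nu$. We have $L_n\tilde h=0$ for $n\ge2$, as $\tilde h$ has depth one. So the conformal vector
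\[
 \tau=\frac1{2\nu}\bigl(\no{\tilde h\tilde h}-\varepsilon\,\partial\tilde h\bigr)
\]
has the same operator product with $\tilde h$ as $w(\omega)=\omega_{\mc{F}}$. Its central charge is $1-3\varepsilon^2/\nu$, and \eqref{eq:numbers} gives $\nu=ar^2/4$ and $\varepsilon=r(2-a)/2$.
\end{proof}

Let $\mc{T}\subset\tH$ be the vertex subalgebra generated by $\tau$.

\begin{proposition}\label{prop:vir}
We have $\mc{N}\subset\mc{C}\otimes\mc{T}$. For every $s\in\mc{T}$ there is $m\geq 0$ such that $D^m\otimes s\in\mc{N}$.
\end{proposition}

\begin{proof}
Let $\tH_+$ be the positive weight part of $\tH$. For $f\in\ub$, let $w_+(f)$ be the component of $w(f)$ in $\mc{C}\otimes\tH_+$. The projection onto this component commutes with the currents of $\uu\oplus\lev$. Now $\uu[t]+t\lev[t]$ maps $f$ into $\lev\oplus\C\vac$, and $w$ maps this space into $\mc{C}$. Hence $w_+(f)$ is killed by $\uu[t]+t\lev[t]$. By \eqref{eq:Cinv}, we obtain an $\lev$-equivariant map
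\[
 w_+\colon\ub\to\C[\Omega]\otimes\tH_+ .
\]
The module $\ub$ is irreducible, and $\C[\Omega]=\bigcup_mD^{-m}S(\uu)$ is multiplicity free by (P3). So there is a single vector $\tau'\in\tH_+$ with $w_+(\ub)\subset\C[\Omega]\otimes\tau'$.

Let $\{f_i\}$ be the basis of $\ub$ dual to $\{e_i\}$. The vector $(k+h^\vee)\omega-\sum_i(e_i)_{(-1)}f_i$ lies in the vertex subalgebra generated by $\lev$. The component of $w(\omega)$ in $\mc{C}\otimes\tH_+$ therefore lies in $\mc{C}\otimes\tau'$. By Lemma~\ref{lem:split} this component is $\tau$. Thus $\tau'$ is a multiple of $\tau$, and $w(\g)\subset\mc{C}\otimes\mc{T}$. This proves the first assertion.

For the second, put $\mc{B}=\mc{N}\cap(\mc{A}\otimes\mc{H})$. This vertex subalgebra contains $\mc{A}$ and commutes with $\tA$. Hence $\mc{B}[D^{-1}]=\tA\cdot\mc{B}$ is a vertex subalgebra, and it suffices to show that it contains $\tau$.

Let $\{b_j\}$ be a basis of $\lev$. Since $[\lev,y]=\ub$ at every point $y$ of the affine variety $\Omega$, there are $m\ge0$ and $p_{ij}\in S(\uu)$ with $\sum_jp_{ij}\beta_{[b_j,e_l]}=\delta_{il}D^m$. Set $\omega'=w(\omega+\partial\xi)$. By Lemma~\ref{lem:sugawara}, we have $\omega'\equiv\sum_i\no{\gamma_i\partial\beta_i}$ modulo $\mc{H}$. Consider
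\[
 v=(D^m)_{(-1)}\omega'-\sum_{i,j}(p_{ij}\partial\beta_i)_{(-1)}w(b_j)\in\mc{N}.
\]
The terms with a Wick contraction contain no $\gamma$, and the other terms containing $\gamma$ cancel by the choice of $p_{ij}$. So $v\in\mc{B}$. On the other hand, $\omega'-\tau$ and the $w(b_j)$ lie in $\mc{C}$. Hence $v-D^m\otimes\tau$ lies in $\mc{C}^{\uu[t]}=\tA$, and $\tau\in\mc{B}[D^{-1}]$.
\end{proof}

\subsection{The simple quotient}

\begin{theorem}\label{thm:main}
In types I and II we have $\mc{V}_k(\g)\simeq\mc{N}$ and $X_{\mc{V}_k(\g)}=\Sh$. In type III we have $X_{\mc{V}_k(\g)}=\overline{\mc{O}_{r-1}}$, and in type IV we have $X_{\mc{V}_k(\g)}=\overline{\mc{O}_r}$.
\end{theorem}

\begin{proof}
Put $X=X_{\mc{V}_k(\g)}$. As $\ker w\subset\mc{I}$, Theorem~\ref{thm:sheet} gives $X\subset\Sh$. By Lemma~\ref{lem:cones}, $X$ is either $\Sh$ or one of the $\overline{\mc{O}_j}$.
\smallskip

\noindent\emph{Types I and II.} By Theorem~\ref{thm:sheet} it is enough to prove that $w(\mc{I})=0$. Suppose that this fails. The subspace of lowest conformal weight in $w(\mc{I})$ is a finite-dimensional $\g$-module, and a highest weight vector $v\ne0$ in it is killed by $\uu[t]+t\g[t]$. We show that $v\in S(\uu)$. Since $\ker w\subset\mc{I}$, this contradicts the equality $\mc{I}\cap S(\uu)=0$ of Proposition~\ref{prop:nilradical}.

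In type I, formula \eqref{eq:uinv} and Lemma~\ref{lem:arcs} with $\mf{a}=\lev'$ give $v\in S(\uu)\otimes\mc{H}$. On this space $\xi t^n$ acts as $h_{(n)}$ for $n>0$. Hence $v\in S(\uu)$.

In type II, Proposition~\ref{prop:vir} and \eqref{eq:Cinv} give $v\in\C[\Omega]\otimes\mc{T}$. By the Sugawara formula, $L_nv=0$ for $n>0$. These $L_n$ kill $\C[\Omega]$, so they act on $\C[\Omega]\otimes\mc{T}$ as the Virasoro modes of $\tau$. The central charge of $\tau$ is $-2$ or $1$, and $\mc{T}$ is simple by Theorem~\ref{thm:virasoro}. The only vectors of $\mc{T}$ killed by the positive modes are therefore the multiples of $\vac$. Hence $v\in\C[\Omega]\cap\mc{F}=S(\uu)$.
\smallskip

\noindent\emph{Type III.} Proposition~\ref{prop:nilradical} gives $X\cap\ub=\overline{\Omega_{r-1}}$, which leaves only $X=\overline{\mc{O}_{r-1}}$.
\smallskip

\noindent\emph{Type IV.} Proposition~\ref{prop:nilradical} gives $\ub\subset X$, so it remains to show that $X\ne\Sh$. The central charge of $\tau$ is the one in Theorem~\ref{thm:virasoro} with $(p,q)=(2,a)$. Thus $\mc{T}$ has a proper ideal $\mc{K}$ containing a vector $s$ whose symbol in $R_{\tF}$ is a power of $\sigma(\tau)=h^2/2\nu$. By Proposition~\ref{prop:vir}, the intersection $\mc{N}\cap(\mc{C}\otimes\mc{K})$ is a proper ideal of $\mc{N}$, and it contains $D^m\otimes s$ for some $m$. Hence $D^m\otimes s=w(v)$ with $v\in\mc{I}$. Since $\bar w(\sigma(v))=D^m\sigma(s)\ne0$, Lemma~\ref{lem:symbol} shows that $\sigma(v)$ does not vanish on $\Sh$. It vanishes on $X$, so $X=\overline{\mc{O}_r}$.
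\end{proof}

\end{document}
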